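\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{Petrie's Conjecture and Large Fixed Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrie conjectured that a homotopy complex projective space with a nontrivial smooth circle action has the standard Pontrjagin classes. We prove this whenever the fixed set has at least one third of the dimension of the manifold. The proof rests on a rigidity theorem: if the weights of the action are linear along a single fixed component of dimension at least four, then they are linear everywhere. The general conjecture is not settled here.
\end{abstract}

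\maketitle

\section{Introduction}

The subject of this paper is the way in which a circle action can pin down characteristic classes that the homotopy type leaves free.

The classical test case is projective space. By a {\em cohomology $\CP^n$} we mean a closed smooth manifold $M$ of dimension $2n$ with
\[
H^*(M;\Z)=\Z[x]/(x^{n+1}),\qquad \deg x=2 .
\]
For $\CP^n$ itself the total Pontrjagin class is
\begin{equation}\label{standard}
p(M)=(1+x^2)^{n+1}.
\end{equation}
When $n=2$, the signature theorem forces \eqref{standard} on every such $M$. For each $n\geq 3$, however, there are infinitely many manifolds homotopy equivalent to $\CP^n$ which are distinguished by their Pontrjagin classes \cite{MY}, \cite{Hs}.

Symmetry imposes new relations. The first example is the theorem of Atiyah and Hirzebruch \cite{AH} that a connected spin manifold with a nontrivial circle action has vanishing $\hat A$-genus. Petrie proposed in 1972 that for projective spaces there are enough such relations to determine everything \cite{Pe1}.

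\begin{conjecture}[Petrie]
If the circle $T$ acts smoothly and nontrivially on a closed manifold $M$ homotopy equivalent to $\CP^n$, then \eqref{standard} holds.
\end{conjecture}

To explain what is known, we have to compare a given action with a linear one. Let $T$ act on a cohomology $\CP^n$, with fixed components $F_i$. By work of Bredon and Su (see \cite{Br}, \cite{Su}), $F_i$ is a cohomology $\CP^{n_i-1}$, and $\sum n_i=n+1$. The action lifts to the line bundle $\eta$ with $c_1(\eta)=x$, and the weights $a_i$ of $\eta$ over the $F_i$ are distinct integers. The linear model is the projective space of the representation that contains the weight $a_i$ exactly $n_i$ times.

At each $F_i$ we now have two lists, both of length $n+1-n_i$. The {\em weights} are the positive integers $m$ that describe the normal representation. The {\em differences} are the integers $b=a_i-a_j$ for $j\neq i$, the $j$th being repeated $n_j$ times. We call $F_i$ {\em linear} if the weights are the absolute values of the differences, as they are in the model. It is classical that \eqref{standard} holds if every fixed component is linear (see \cite{Pe1}, \cite{Ha}, \cite{TW}). But Petrie \cite{Pe2} also constructed actions on $\CP^3$ with four isolated fixed points, at which a pair of weights $1,pq$ of the model is replaced by $p,q$. Controlling such exotic weights is the main difficulty in the problem.

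This has been done when some feature of the action is small. The conjecture holds for $n=3$ by Dejter \cite{De} and for $n=4$ by James \cite{Ja}. It holds when there are two fixed components (Wang \cite{Wa}, Yoshida \cite{Yo}), three (Tsukada and Washiyama \cite{TW}), or four (Masuda \cite{Ma}). One can also assume more structure. Hattori \cite{Ha} treats invariant almost complex structures with $c_1=(n+1)x$. Petrie \cite{Pe3} treats effective actions of $T^n$, and Dessai and Wilking \cite{DW} those of $T^r$ with $2n<8r-4$. Dessai \cite{Des} obtains restrictions on $p_1$ for actions of $Pin(2)$.

Here we allow any $n$ and any number of fixed components, and make an assumption about only one of the components.

\begin{thm}\label{main}
Let $T$ act smoothly and nontrivially on a cohomology $\CP^n$, $M$, and let $F$ be a fixed component with $\dim F\geq 4$. Assume one of the following:
\begin{enumerate}
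\item[(a)] $\dim M\leq 3\dim F$;
\item[(b)] for every prime $p$, the component of $M^{\Z/p}$ containing $F$ has dimension at most $2\dim F$;
\item[(c)] the isotropy groups in a neighborhood of $F$ are totally ordered by inclusion.
\end{enumerate}
Then every fixed component is linear, and $p(M)=(1+x^2)^{n+1}$.
\end{thm}

Thus Petrie's conjecture is true whenever the fixed set has at least a third of the dimension of $M$.\footnote{Dimensions are real throughout. If $\dim F=2$ and $\dim M\leq 6$, there are at most three fixed components, and the results quoted above apply.} The hypotheses are used only to show that $F$ itself is linear. The rest comes from the following principle.

\begin{thm}\label{rigid}
Let $T$ act smoothly and nontrivially on a cohomology $\CP^n$, $M$. Suppose that the union of the linear fixed components has Euler characteristic at least three; for instance, suppose that one component of dimension at least four is linear. Then every fixed component is linear, and $p(M)=(1+x^2)^{n+1}$.
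\end{thm}

These results fall short of the full conjecture. They do not reach the exotic actions, and so they do not contain Masuda's theorem. In particular, for isolated fixed points they apply only when three of the points are linear.

Section 2 is devoted to Theorem \ref{rigid}. In Section 3 we deduce Theorem \ref{main} and list some questions.

\section{Linear components and linear actions}

Our tool is localization in equivariant cohomology. Coefficients are rational unless otherwise indicated, and $H^*_T(\mathrm{pt})=\Q[u]$, where $u$ is the Chern class of the standard character.

\begin{thm}[Atiyah--Bott \cite{AB}, Berline--Vergne \cite{BV}]
Let $N$ be a closed oriented $T$-manifold, and let $e_j$ be the equivariant Euler class of the normal bundle of the fixed component $F_j$. Then, with compatible orientations,
\begin{equation}\label{loc}
\int_N\omega=\sum_j\int_{F_j}\frac{\omega}{e_j}\qquad\text{for all }\omega\in H^*_T(N).
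\end{equation}
\end{thm}

From now on $M$ is a cohomology $\CP^n$ with a nontrivial smooth action. Since $H^1(M;\Z)=0$, the action lifts to $\eta$ \cite{Su}, \cite{HY}. We write $x$ also for the equivariant Chern class of $\eta$, so that
\[
x|_{F_i}=y+a_iu,\qquad y=c_1(\eta|_{F_i}).
\]
Multiplying the lift by a character adds the same integer to all the $a_i$. For $d\geq 1$, let $N_i(d)$ be the component of $M^{\Z/d}$ containing $F_i$. It is $T$-invariant, and it can contain $F_j$ only if $a_j\equiv a_i \pmod d$. We recall the standard facts from Smith theory.

\begin{lem}[see \cite{Br}, \cite{Su}]
The $a_i$ are distinct, $H^*(F_i;\Z)=\Z[y]/(y^{n_i})$ with $\sum n_i=n+1$, and every $N_i(d)$ is orientable.
\end{lem}

\begin{proof}
The unit circle bundle $\Sigma$ of $\eta$ is an integral cohomology sphere. Choose the lift with $a_i=0$. Then $\Sigma^T$ is the part of $\Sigma$ lying over the $F_j$ with $a_j=0$. By Smith theory it is an integral cohomology sphere, and it is connected because its components are closed manifolds of positive dimension. So only $j=i$ occurs, and the Gysin sequence gives the cohomology of $F_i$. The sum of the $n_i$ is $\chi(M^T)=\chi(M)$.

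The preimage of $N_i(d)$ is a component of $\Sigma^{\Z/d}$. The fixed set of the Sylow $2$-subgroup of $\Z/d$ is a mod $2$ cohomology sphere, hence orientable. Inside it, the fixed set of the odd part of $\Z/d$ has a complex normal bundle. So the preimage of $N_i(d)$ is orientable, and therefore so is $N_i(d)$.
\end{proof}

We measure the failure of linearity at $F_i$ by the numbers
\[
\delta_i(d)=\#\{\text{differences divisible by }d\}-\#\{\text{weights divisible by }d\}.
\]
By M\"obius inversion, $F_i$ is linear if and only if they all vanish. Fix $i$ and $d$, and put
\[
N=N_i(d),\qquad I=\{j: a_j\equiv a_i \bmod d\},\qquad f=\prod_{j\in I}(x-a_ju)^{n_j}.
\]
Write $f_j=f/(x-a_ju)^{n_j}$, and let $e_j$ be the equivariant Euler class of the normal bundle of $F_j$ in $N$, when $F_j\subset N$. In speaking of polynomials we give $x$ and $u$ degree one. Thus $\delta_i(d)=\deg f-1-\frac12\dim N$.

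\begin{lem}\label{P}
\begin{enumerate}
\item We have $\delta_i(d)\geq 0$. There is a homogeneous polynomial $P(x,u)$ of degree $\delta_i(d)$ such that for $j\in I$, in $H^*_T(F_j)$,
\[
Pe_j=\pm f_j\quad\text{if }F_j\subset N,\qquad\qquad P=0\quad\text{otherwise.}
\]
\item Suppose $\delta_i(d)=0$. Then $N$ contains $F_j$ for all $j\in I$, and each class $\omega\in H^{2l}_T(N)$ agrees on $N^T$ with a homogeneous polynomial $W(x,u)$ of degree $l$. If $l<n_i$, then $W$ is determined by $\omega|_{F_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s=\deg f$. The ring $R=\Q[x,u]/(f)$ is free over $\Q[u]$ on $1,x,\dots,x^{s-1}$. By the Chinese remainder theorem,
\[
R[u^{-1}]=\bigoplus_{j\in I}H^*_T(F_j)[u^{-1}].
\]
Let $\operatorname{res}:R\to\Q[u]$ take the coefficient of $x^{s-1}$. The pairing $\operatorname{res}(gh)$ is perfect over $\Q[u]$. Moreover $\operatorname{res}(g)$ is the sum of the residues of $g\,dx/f$, that is,
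\begin{equation}\label{res}
\operatorname{res}(g)=\sum_{j\in I}\int_{F_j}\frac{g}{f_j},
\end{equation}
where $F_j$ is oriented by the top power of $y$.

By \eqref{loc}, integration over $N$ kills the multiples of $f$, so it defines a $\Q[u]$-linear map $R\to\Q[u]$. Hence $\int_Ng=\operatorname{res}(Pg)$ for a unique $P\in R$, homogeneous of degree $\delta_i(d)$. Compare \eqref{loc} with \eqref{res} and use Poincar\'e duality on each $F_j$. We find that $P/f_j=\pm1/e_j$ if $F_j\subset N$, and $P/f_j=0$ otherwise. In particular $P\neq 0$, so its degree is nonnegative.

If $\delta_i(d)=0$, then $P$ is a nonzero constant, so every $F_j$ with $j\in I$ lies in $N$. The map $g\mapsto\int_Ng\omega$ has the form $\operatorname{res}(PWg)$ with $W$ homogeneous of degree $l$, and the same comparison gives $\omega=W$ on each $F_j$. Finally, $H^*_T(F_i)=\Q[x,u]/((x-a_iu)^{n_i})$ has no relations in degrees below $n_i$.
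\end{proof}

The inequality $\delta_i(d)\geq 0$ and the first three statements below go back to Petrie \cite{Pe1}, who used equivariant $K$-theory.

\begin{cor}\label{numerical}
Let $m$ run over the weights and $b$ over the differences at $F_i$.
\begin{enumerate}
\item Every weight divides some difference.
\item $\prod m=\prod|b|$.
\item $\delta_i(d)=0$ if $d=1$ or $d$ is a prime power.
\item $\sum b^2\geq\sum m^2$, with equality if and only if $F_i$ is linear.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement follows from $\delta_i(m)\geq0$. For $d=1$ we have $N=M$ and $P=\int_Mx^n=\pm1$, which gives the second. Next,
\[
\sum\log|b|-\sum\log m=\sum_d\Lambda(d)\delta_i(d),\qquad
\sum b^2-\sum m^2=\sum_dJ_2(d)\delta_i(d),
\]
where $\Lambda$ is the von Mangoldt function and $J_2(d)=d^2\prod_{p|d}(1-p^{-2})>0$. Since all $\delta_i(d)$ are nonnegative, these give the last two statements.
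\end{proof}

A fixed component of positive dimension carries more information than its weights. Let $F=F_i$ have dimension $2k$, so that $n_i=k+1$, and normalize the lift so that $a_i=0$. Then $x|_F=y$, and the differences are the numbers $-a_j$.

The normal bundle of $F$ is a sum of complex bundles $\nu_m$, on which $T$ acts with weight $m$. The total Chern class of $\nu_m$ is an integer polynomial in $y$ of degree at most $k$. We factor it over $\mathbb{C}$ as
\[
c(\nu_m)=\prod_{z\in Z_m}(1+zy),
\]
where $Z_m$ is a list of $\operatorname{rank}\nu_m$ {\em algebraic integers}, some possibly zero. We call the pairs $(m,z)$ the {\em roots} at $F$, and $z/m$ the {\em slope} of the root. In the linear model each difference $b$ contributes a line bundle, and we attach to it the {\em model root} $(|b|,\operatorname{sign}b)$, of slope $1/b$.

The equivariant Euler class of $\nu_m$ is $\prod(mu+zy)$. On setting $u=1$ and dividing by constant terms, Lemma \ref{P} becomes
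\begin{equation}\label{slopes}
\frac{P(y,1)}{P(0,1)}\prod_{d|m}\ \prod_{z\in Z_m}\Big(1+\frac{z}{m}\,y\Big)\equiv\prod_{d|b}\Big(1+\frac{y}{b}\Big)\pmod{y^{k+1}}.
\end{equation}
The first factor equals $1$ when $\delta_i(d)=0$.

\begin{proof}[Proof of Theorem \ref{rigid}]
For a real $T$-vector bundle, let $\sigma_l$ denote the $l$th power sum of its equivariant Pontrjagin roots. Thus $\sigma_1=p_1$, and for a complex bundle $\sigma_l$ is the sum of the $2l$th powers of the Chern roots. Put
\[
\Delta_l=\sum_jn_j(x-a_ju)^{2l}-\sigma_l(TM)\in H^{4l}_T(M).
\]
At a point of $F_j$, the class $\Delta_1$ restricts to $(\sum b^2-\sum m^2)u^2$. By Corollary \ref{numerical}, it vanishes there exactly when $F_j$ is linear.

Let $F=F_i$ be linear, and normalize $a_i=0$. Then \eqref{slopes} holds with constant $P$ for every $d$. By downward induction on $m$, the bundle $\nu_m$ has the same Chern classes as in the model. Hence the normal bundle cancels from the restriction of $\Delta_l$, leaving
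\begin{equation}\label{restrict}
\Delta_l|_F=n_iy^{2l}-\sigma_l(TF)=\kappa_l\,y^{2l}
\end{equation}
for some rational number $\kappa_l$.

We claim that $\Delta_1|_F=0$. This is clear if $k\leq 1$, so let $k\geq2$. Since the action is nontrivial, there is another fixed component. Choose $F_j$ with $D=|a_j|$ as large as possible, and consider $N=N_i(D)$. By Lemma \ref{P}, its fixed components are those whose $\eta$-weights are $0$ or $\pm D$. Evaluating $Pe_i=\pm f_i$ at a point of $F$ shows that the constant $P$ is $\pm1$.

The weights of $N$ at $F_j$ are multiples of $D$. They are at most $2D$, by Corollary \ref{numerical}(1). So they form a list of $D$'s and $2D$'s, and so do the absolute values of those differences at $F_j$ that are divisible by $D$. The two lists have the same length because $\delta_i(D)=0$, and the same product because $P=\pm1$. Therefore they coincide.

Now consider the class
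\[
\sum_{h\in I}n_h(x-a_hu)^2-\sigma_1(TN)\in H^4_T(N).
\]
As in \eqref{restrict}, it restricts to $\kappa_1y^2$ on $F$. Since $k\geq 2$, Lemma \ref{P}(2) shows that it agrees with $\kappa_1x^2$ on all of $N^T$. But we have just seen that it vanishes at the points of $F_j$, where $x=\pm Du$. So $\kappa_1=0$, and the claim is proved.

Represent $\Delta_1$ on $M^T$ by a quadratic form in $x$ and $u$. By the claim, this form is divisible by $(x-a_iu)^{n_i}$ for every linear $F_i$. These exponents add up to at least three, so the form is zero. Hence every fixed component is linear.

For completeness we deduce \eqref{standard}. Let $1\leq l\leq n/2$, and represent $\Delta_l$ on $M^T$ by a polynomial $W$ of degree $2l$. Formula \eqref{restrict} now holds at every component. If $n_i>2l$ for some $i$, then $W$ is a multiple of $(x-a_iu)^{2l}$. It also vanishes at the points of any other component, so $W=0$. If instead $n_i\leq 2l$ for all $i$, then $W$ vanishes on every $F_i$. It is then divisible by a polynomial of degree $n+1>2l$, and again $W=0$.

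The cohomology of $M$ lies in even degrees, so $H^*_T(M)$ is free over $\Q[u]$ and injects into $H_T^*(M^T)$. Thus $\Delta_l=0$. Setting $u=0$ gives $\sigma_l(TM)=(n+1)x^{2l}$ for all $l\geq 1$. Since $H^*(M;\Z)$ has no torsion, this is \eqref{standard}.
\end{proof}

The argument works because, through a linear component, every isotropy submanifold inherits the localization formulas of a projective space. In general we know this only for subgroups of prime power order. The Pontrjagin class of $F$ does not depend on the ambient manifold, so we are free to compute it in the most convenient of these submanifolds, which has at most three fixed components.

\section{Large fixed sets}

We now show that each hypothesis of Theorem \ref{main} makes $F$ linear; the theorem then follows from Theorem \ref{rigid}. We keep the notation $F=F_i$, $\dim F=2k\geq 4$ and $a_i=0$, and we write $\delta$ for $\delta_i$. Weights, differences and roots are those at $F$ unless we say otherwise.

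Case (c) is immediate. Here the weights are totally ordered by divisibility. So for $d>1$, the number of weights divisible by $d$ equals the number divisible by $q$, for some prime power $q$ dividing $d$. Since $\delta(q)=0$, this is at least the number of differences divisible by $d$. Thus $\delta(d)\leq 0$, and $F$ is linear.

The other cases use the fact that the congruence \eqref{slopes} is an equality when both sides have degree at most $k$.

\begin{lem}\label{few}
Let $d$ be a prime power that divides at most $k$ of the differences. Then the roots of weight divisible by $d$ coincide with the model roots of weight divisible by $d$.
\end{lem}

\begin{proof}
We have $\delta(d)=0$, so the two lists have the same length, which is at most $k$. By \eqref{slopes} they have the same slopes. Pair each root $(m,z)$ with a difference $b$ for which $z/m=1/b$. Then $z=m/b$ is a nonzero rational algebraic integer, so $m\geq|b|$. On the other hand, with $\varphi$ denoting Euler's function,
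\[
\sum_{d|b}|b|-\sum_{d|m}m=\sum_e\varphi(e)\,\delta(\operatorname{lcm}(d,e))\geq0 .
\]
So $m=|b|$ and $z=\operatorname{sign}b$ in every pair.
\end{proof}

In case (b), each prime divides at most $k$ of the weights, hence at most $k$ of the differences. By the lemma, all weights greater than $1$ agree with those of the model. The two lists have the same length, so $F$ is linear.

We turn to case (a). Now there are at most $2k$ differences. We suppose that $F$ is not linear, and work towards a contradiction.

For each prime $p$, let $\alpha_p\geq 0$ be the least integer such that $p^{\alpha_p+1}$ divides at most $k$ differences. Put
\[
A=\prod_pp^{\alpha_p}.
\]
One may think of $A$ as the median of the differences, taken one prime at a time. Let $\mu(m,\lambda)$ be the number of roots of weight $m$ and slope $\lambda$, minus the corresponding number of model roots. By Lemma \ref{few},
\begin{equation}\label{offA}
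\mu(m,\lambda)=0\qquad\text{unless } m\mid A .
\end{equation}

Let $v_p$ denote the $p$-adic valuation. If $v<\alpha_p$, then fewer than $k$ differences have $v_p=v$, because more than $k$ are divisible by $p^{\alpha_p}$. By Corollary \ref{numerical}(3), the same number of weights have $v_p=v$. Dividing \eqref{slopes} for $p^v$ by \eqref{slopes} for $p^{v+1}$, we therefore get an equality of polynomials. It says that
\begin{equation}\label{layer}
\sum_{v_p(m)=v}\mu(m,\lambda)=0\qquad\text{for all }\lambda\text{ and all }v<\alpha_p .
\end{equation}

Call $\lambda$ {\em active} if $\mu(m,\lambda)\neq0$ for some proper divisor $m$ of $A$, that is, a positive divisor $m<A$. Active slopes exist. Indeed, the weights and the model weights are distinct lists of the same length, so their multiplicities differ for at least two values of $m$.

\begin{lem}\label{active}
Every active slope has the form $1/b$, where $b$ is a difference dividing $A$ and $|A/b|\geq6$. Moreover, if we put
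\[
g_b=\sum_{m\mid A,\ m<A}\mu(m,1/b),
\]
then $g_b\geq1$, and $\mu(m,1/b)\leq g_b$ for every proper divisor $m$ of $A$.
\end{lem}

\begin{proof}
Let $\lambda$ be active. By \eqref{layer}, $\mu(m,\lambda)$ takes both signs on the proper divisors of $A$. A negative value needs a model root, so $\lambda=1/b$ for a difference $b$ with $|b|$ a proper divisor of $A$. The only negative value is $\mu(|b|,\lambda)$. If $\mu(m,\lambda)>0$, then $m/b$ is an algebraic integer, so $m$ is a multiple of $b$ greater than $|b|$.

Take a proper divisor $m$ with $\mu(m,\lambda)>0$, and a prime $p$ with $v_p(m)>v_p(b)$. Then $v_p(b)<\alpha_p$. By \eqref{layer}, the terms of $g_b$ with valuation $v_p(b)$ add up to zero. They include the only negative term and do not include $\mu(m,\lambda)$. Hence $g_b\geq\mu(m,\lambda)\geq1$.

If $|A/b|$ were a power of a prime $p$, then $\mu(|b|,\lambda)$ would be the only nonzero term of \eqref{layer} for $v=v_p(b)$. So $A/b$ has two distinct prime factors, and $|A/b|\geq 6$.
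\end{proof}

From now on, sums and products over $b$ run over the distinct differences with active slope. Put $g=\sum g_b$, and let $r_\pm$ be the number of differences equal to $\pm A$.

Take the logarithm of \eqref{slopes} for $d=1$. Together with $\delta(1)=0$, this gives $\sum\mu(m,\lambda)\lambda^l=0$ for $0\leq l\leq k$. Separating the terms with $m=A$, we obtain
\begin{equation}\label{moments}
\sum_{z\in Z_A}h(z)=r_+h(1)+r_-h(-1)-\sum_bg_b\,h(A/b)
\end{equation}
for every polynomial $h$ of degree at most $k$. In particular $Z_A$ has $r_++r_--g$ members, so at least one of $\pm A$ is a difference.

Let $D=\max|a_j|$, so that $D\geq A$. We treat $D>A$ and $D=A$ separately.

\medskip
\noindent{\em The case $D>A$.} Replacing $\eta$ by its dual if necessary, we may assume that $a_j=D$ for some $j$. By \eqref{offA} we have $\delta(D)=0$, so $N=N_i(D)$ contains $F_j$.

The group $\Z/D$ acts fiberwise on $(TM\otimes\mathbb{C})|_N$. Let $E$ be the eigenbundle for the character $t\mapsto t^A$; it is a complex $T$-bundle over $N$. All weights at $F$ are at most $D$, so
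\[
E|_F=\nu_A\oplus\overline{\nu}_{D-A}.
\]
Let $l\leq k$. By Lemma \ref{P}(2), the $l$th power sum of the equivariant Chern roots of $E$ agrees on $N^T$ with
\[
\sum_{z\in Z_A}(Au+zx)^l+\sum_{z\in Z_{D-A}}\big((A-D)u-zx\big)^l .
\]
At a point of $F_j$ we have $x=Du$, and the characters of $E$ have the form $A+Dw$ with $w$ an {\em integer}. So for every polynomial $h$ of degree at most $k$,
\begin{equation}\label{transport}
\sum_{z\in Z_A}h(z)+\sum_{z\in Z_{D-A}}h(-1-z)=\sum_wh(w).
\end{equation}

Put $q(z)=z(z+1)$, and choose
\[
h=q\quad\text{if }k=2,3,\qquad\qquad h=q(q-2)\quad\text{if }k\geq4 .
\]
This polynomial is nonnegative on the integers and satisfies $h(-1-z)=h(z)$. If we write $H(m)=\sum_{z\in Z_m}h(z)$, then \eqref{transport} gives
\begin{equation}\label{positive}
H(A)+H(D-A)\geq0 .
\end{equation}

Let $H_0(m)\geq 0$ be the corresponding sum over the model roots of weight $m$. Then $\sum_mH_0(m)\leq12$. Indeed, for $k\geq4$ we have $h(\pm1)=0$, while for $k\leq 3$ there are at most six model roots, each contributing at most $2$. By \eqref{moments} and Lemma \ref{active},
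\[
H(A)=H_0(A)-G,\qquad G=\sum_bg_b\,h(A/b)\geq30 .
\]
This already contradicts \eqref{positive} if $D=2A$.

If $\beta$ is an integer with $|\beta|\geq6$, and $z$ is an integer between $0$ and $\beta/2$, then $q(z)\leq q(\beta)/3$, and hence $h(z)\leq h(\beta)/3$. For a proper divisor $m$ of $A$, Lemma \ref{active} therefore gives
\[
H(m)-H_0(m)=\sum_b\mu(m,1/b)\,h(m/b)\leq G/3 .
\]
(The terms with $\mu>0$ have $m/b\in\Z$. Those with $\mu<0$ have $m/b=\pm1$ and are nonpositive.) If $m$ does not divide $A$, then $H(m)=H_0(m)$ by \eqref{offA}. So when $D\neq 2A$,
\[
H(A)+H(D-A)\leq12-\tfrac23G<0,
\]
which again contradicts \eqref{positive}.

\medskip
\noindent{\em The case $D=A$.} We first show that $g\leq k$. Let $B$ be the number of active slopes. Each comes from a difference other than $\pm A$, so $B+r_++r_-\leq2k$. By \eqref{moments}, the signed measure on $\mathbb{C}$ given by
\[
\sum_{z\in Z_A}[z]+\sum_bg_b[A/b]-r_+[1]-r_-[-1]
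\]
annihilates all polynomials of degree at most $k$. It is not zero, since it has positive mass at each $A/b$. By Vandermonde's determinant, its support has at least $k+2$ points. Hence
\[
k+2\leq(r_++r_--g)+B+2\leq2k-g+2,
\]
as required.

Now apply Lemma \ref{P} to $N=N_i(A)$. The only weight or difference divisible by $A$ is $A$ itself, up to sign, so $P$ has degree $\delta(A)=g$. By \eqref{slopes} and \eqref{moments}, we have
\begin{equation}\label{exactP}
\frac{P(y,1)}{P(0,1)}=\prod_b\Big(1+\frac yb\Big)^{g_b}
\end{equation}
modulo $y^{k+1}$. Both sides have degree at most $k$, so they are equal as polynomials.

Let $F_j$ be a component with $a_j=\varepsilon A$, where $\varepsilon=\pm1$. By \eqref{exactP},
\begin{equation}\label{ratio}
\left|\frac{P(\varepsilon A,1)}{P(0,1)}\right|=\prod_b\left|1+\varepsilon\frac Ab\right|^{g_b}.
\end{equation}
Each factor on the right is an integer, at least $5$. In particular $P$ does not vanish on $F_j$, so $F_j\subset N$.

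We can also compute the left side from Lemma \ref{P}(1). At a fixed point of $N$, the value of $|P|$ for $u=1$ is the product of the absolute values of the differences there that are divisible by $A$, divided by the product of the weights of $N$ there. The numerator has $g$ more factors than the denominator. At $F$ every factor is $A$, so $|P(0,1)|=A^g$. At $F_j$ every factor is $A$ or $2A$, by Corollary \ref{numerical}(1), and $2A$ can occur only if both $A$ and $-A$ are weights of $\eta$.

So if only one of $\pm A$ is a weight of $\eta$, the left side of \eqref{ratio} equals $1$, which is impossible. If both are, it is a power of $2$ for both signs of $\varepsilon$. Then $|A/b|-1$ and $|A/b|+1$ are both powers of $2$, which forces $|A/b|=3$. This contradicts Lemma \ref{active}.

Hence $F$ is linear, and the proof of Theorem \ref{main} is complete. \qed

\medskip
Several questions are left open.
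\begin{enumerate}
\item Can the Euler characteristic three in Theorem \ref{rigid} be lowered to one? A counterexample to Petrie's conjecture would then have to be exotic at every fixed point.

\item Can the factor $3$ in Theorem \ref{main}(a) be replaced by $4$? Does \eqref{standard} hold for large $n$ whenever $\dim F/\dim M$ is bounded away from zero?

\item By Corollary \ref{numerical}, the quadratic form $\Delta_1$ is nonnegative at every $(a_i,1)$. Is it always a multiple of $u^2$? This would prove the conjecture for the first Pontrjagin class.
\end{enumerate}

\end{document}
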